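\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Recognizing primitive words on $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive word in a free group, evaluated at independent Haar
distributed elements of a compact group, is again Haar distributed. We
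study the converse for the single group $SU(2)$. We prove it for all
words in two letters which represent non-filling curves on the
punctured torus, and for products of such words in disjoint sets of
letters. For example, if the trace of a word in $a$ and $bab^{-1}$
follows the semicircle law on some open subinterval of $(-2,2)$, then
the word is conjugate to $a$ or to $a^{-1}$. The proof uses the
monodromy at infinity of the level curves of the trace, and the
transcendence of $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be a free group of rank $r$, and let $G$ be a compact group.
A word $w\in F_r$ defines by substitution a map
\[ w:G^r\to G. \]
We say that $w$ is \emph{measure preserving} on $G$ if this map carries
the Haar probability measure of $G^r$ to that of $G$. The property is
invariant under automorphisms of $F_r$. It therefore holds for every
\emph{primitive} word, that is, for every member of a basis of $F_r$.

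\begin{question}\label{question}
Suppose that $w$ is measure preserving on $SU(2)$. Is $w$ primitive?
Does the conclusion hold at least if $w$ is measure preserving on all
the unitary groups, or on all the orthogonal groups, or on all the
compact symplectic groups?
\end{question}

For finite groups much is known. A word which is measure preserving on
all symmetric groups is primitive. This was proved by Puder \cite{P}
for $r=2$, and by Puder and Parzanchevski \cite{PP} in general.
Ernst-West, Puder and Seidel \cite{EPS} obtained the same conclusion
for $r=2$ from the groups $GL_N({\mathbb F}_q)$, with $q$ fixed and $N$
varying. These proofs find a positive term in an expansion for large
$N$.

For unitary groups such an expansion is due to Magee and Puder
\cite{MP}, but its terms have signs and can cancel. Puder and Shomroni
\cite[\S 1.3]{PS} record the second part of Question \ref{question} as
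open, and note that it would follow from their conjecture on stable
square length. For the general problem of which groups suffice, see
also \cite[\S 9]{PP}. When the group is fixed, there is no large $N$ to
work with.

Let $a,b$ be a basis of $F_2$. We answer Question \ref{question}
affirmatively for the words which an automorphism of $F_2$ carries into
the subgroup $\langle a,\,bab^{-1}\rangle$. If $F_2$ is viewed as the
fundamental group of a punctured torus, these are the words represented
by curves which do not fill the surface. They include the
Baumslag--Solitar and Baumslag--Gersten relators. They also include all
the words $ah$ with $h$ arbitrarily deep in the derived series of
$\langle a,bab^{-1}\rangle$.

Much less than measure preservation is needed. It is enough that the
trace of $w$ obeys the semicircle law on one interval (Theorem
\ref{local}). It is also enough that, for some modulus $M$, the
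character of degree $d$ has mean zero at $w$ for all large
$d\equiv 1\pmod M$ (Theorem \ref{fourier}). The second statement allows
us to pass to $SO(3)$, and to products of such words in disjoint sets
of letters (Theorem \ref{products}). We do not settle Question
\ref{question} for arbitrary words, even in rank two. Remark
\ref{limit} explains where the argument stops.

The proof has two parts. The density of the trace is the integral of an
algebraic differential over a relative cycle on a level curve of a
Laurent polynomial in two variables. We continue this integral to a
neighbourhood of $t=\infty$, where the semicircle density grows
linearly. Analytic continuation is used in this way for moment problems
by Duistermaat and van der Kallen \cite{DK}, and by Pakovich and
Muzychuk \cite{PM}. In our case the differential can have poles of
higher order, and we have no control on the cycle after continuation.

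The second part removes the need for such control. The semicircle
density is single valued near infinity, so we may project the cycle to
the generalized eigenspace of the monodromy for the eigenvalue $1$. We
show that this eigenspace is spanned by cycles whose integrals grow
less than linearly, together with combinations of loops around
punctures. The loops contribute only $2\pi i$ times algebraic
functions, and so they cannot account for the semicircle law.

\section{Preliminaries}

\begin{notation}
Put $c=bab^{-1}$ and $H=\langle a,c\rangle\subset F_2$. Every element
of $H$ is conjugate in $F_2$ either to a power of $a$, or to a word
\begin{equation}\label{normal}
 w=a^{k_1}c^{l_1}\cdots a^{k_n}c^{l_n},\qquad n\geq 1,\quad
 k_j\neq 0,\quad l_j\neq 0 .
\end{equation}
For such a word we write
\[ N=\sum_j(|k_j|+|l_j|),\qquad e_0=\sum_j(k_j-l_j),\qquad
   e_1=\sum_j(k_j+l_j). \]
Note that $N\geq 2$.

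For any word $w\in F_r$, let $\mu_w$ be the probability measure on
$[-2,2]$ which is the law of $\Tr\, w(g_1,\ldots,g_r)$, for independent
Haar distributed $g_j\in SU(2)$. If $w$ is measure preserving on
$SU(2)$, then $\mu_w$ is the semicircle law
\[ \frac{1}{2\pi}\sqrt{4-t^2}\,dt. \]
Let $\chi_d$ be the irreducible character of $SU(2)$ of degree $d$,
regarded as a polynomial in the trace $t$. Thus
\begin{equation}\label{chebyshev}
 \sum_{d\geq 1}\chi_d(t)x^d=\frac{x}{1-tx+x^2}.
\end{equation}
The \emph{Fourier coefficients} of $w$ are the numbers
$c_d(w)=\int\chi_d\,d\mu_w$. We always have $c_1(w)=1$. If $w$ is
measure preserving on $SU(2)$, then $c_d(w)=0$ for all $d>1$. If it is
measure preserving on $SO(3)$, the same holds for all odd $d>1$.
\end{notation}

\begin{definition}
A word in $F_2$ is \emph{non-filling} if its image under some
automorphism of $F_2$ lies in $H$.
\end{definition}

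The name refers to the fact that $H$ is the fundamental group of the
complement of the simple closed curve $a$ in the punctured torus.

\begin{lemma}\label{trace}
Let $w$ be as in \eqref{normal}. There is a Laurent polynomial
$f\in\Z[z^{\pm1},u]$ such that
\[ \Tr\, w(A,B)=f(z,B_{11}B_{22}) \]
for $A={\rm diag}(z,z^{-1})$ and all $B\in SL_2(\C)$. It has the
following properties.
\begin{enumerate}
\item Every monomial $z^ku^l$ of $f$ has $|k|\leq N$ and $l\leq n$, and
both $z^Nu^n$ and $z^{-N}u^n$ occur.
\item For $\epsilon=0,1$, we have
$f(z,\epsilon)=z^{e_\epsilon}+z^{-e_\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $P={\rm diag}(1,0)$ and $Q=BPB^{-1}$ are idempotents of
rank one, with $\Tr\, PQ=B_{11}B_{22}=:u$. We have
\[ A^k=z^{-k}+(z^k-z^{-k})P,\qquad BA^lB^{-1}=z^{-l}+(z^l-z^{-l})Q. \]
Expand the product \eqref{normal}. A non-empty product of copies of $P$
and $Q$ has trace $u^j$, where $j$ is the number of passages from $P$
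to $Q$ when the product is read cyclically. This gives $f$ and the
bounds on its degrees. The value $j=n$ is attained only by $(PQ)^n$, so
the coefficient of $u^n$ is
\[ \prod_{j=1}^n(z^{k_j}-z^{-k_j})(z^{l_j}-z^{-l_j}). \]
This proves (1). For (2), take $B$ diagonal, when $u=1$ and
$BAB^{-1}=A$, and then antidiagonal, when $u=0$ and $BAB^{-1}=A^{-1}$.
\end{proof}

Put
\[ U=\C^*\times\C,\qquad D=\{(z,u)\in U\mid u(u-1)=0\},\qquad
   \Sigma=S^1\times[0,1], \]
and
\[ \Omega=\psi(z)\,\frac{dz}{z}\wedge du,\qquad
   \psi(z)=1-\frac{z^2+z^{-2}}{2}. \]
If $B$ is Haar distributed in $SU(2)$, then $B_{11}B_{22}=|B_{11}|^2$
is uniformly distributed on $[0,1]$. By the Weyl integration formula,
\begin{equation}\label{weyl}
 \int\varphi\,d\mu_w=\frac{1}{2\pi i}\int_\Sigma\varphi(f)\,\Omega
\end{equation}
for every continuous function $\varphi$ on $[-2,2]$. In particular the
numbers $c_d(w)$ are rational.

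\section{Monodromy at infinity}

Throughout this section $w$ is a word of the form \eqref{normal}, and
$f$ is given by Lemma \ref{trace}.

\subsection{Periods}
The complement of $U$ in $\PP^1\times\PP^1$ is the chain of three lines
\[ L_0=\{z=0\},\qquad L=\{u=\infty\},\qquad L_\infty=\{z=\infty\}. \]
By successively blowing up points outside $U$, we obtain a smooth
projective surface $X\supset U$, defined over $\Qb$, on which $f$
extends to a morphism $f:X\to\PP^1$. The boundary $\partial X=X-U$ is a
union of smooth rational curves, whose dual graph is a tree. Together
with the closure $\bar D$ of $D$, it forms a divisor with simple normal
crossings.

Write $\bar C_t=f^{-1}(t)\subset X$ and $C_t=\bar C_t\cap U$. These
curves are allowed to be disconnected. There is a finite set
$S\subset\C$, containing $\pm2$, such that for $t\in\C-S$ the fibre
$\bar C_t$ is smooth and meets $\partial X\cup\bar D$ transversally at
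smooth points. Over $\C-S$ the triple $(X,\partial X,\bar D)$ is a
locally trivial fibration. Hence the spaces
\[ {\mathcal H}_t=H_1(C_t,\,C_t\cap D;\,\Q) \]
form a local system. Let $\omega_t$ be the regular differential on
$C_t$ determined by $\Omega=df\wedge\omega_t$. For a local flat section
$\gamma$ of ${\mathcal H}$, the period
\[ I_\gamma(t)=\int_{\gamma(t)}\omega_t \]
is holomorphic. It continues analytically along any path in $\C-S$, by
parallel transport of $\gamma$.

\begin{lemma}\label{density}
On each component of $(-2,2)-S$, the measure $\mu_w$ has a real
analytic density $p$, and $2\pi i\,p(t)=I_\gamma(t)$ for a flat section
$\gamma$ of ${\mathcal H}$.
\end{lemma}

\begin{proof}
The function $f$ is real on $\Sigma$, and $\Sigma$ is totally real in
$U$. A critical point of $f$ on $\Sigma$ is therefore a critical point
of $f$ on $U$. Likewise a critical point of $f$ on $\partial\Sigma$ is
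a critical point of $f$ on $D$. So for $t\notin S$ the set
$\Sigma\cap C_t$ is a compact one dimensional manifold with boundary in
$D$, which varies by isotopy with $t$. Orient it as part of the
boundary of $\Sigma\cap\{f\leq t\}$, and let $\gamma(t)$ be its class.
The formula follows from \eqref{weyl} by Fubini's theorem.
\end{proof}

Fix $R$ larger than the absolute values of the elements of $S$. Let $T$
be the monodromy along a circle in $\{|t|>R\}$. It is an automorphism
of the restriction of ${\mathcal H}$ to this region, and it acts
compatibly on the homology of $C_t$, of $\bar C_t$ and of $C_t\cap D$.

The following fact is familiar for polynomials in two variables, see
\cite{Di}.

\begin{lemma}\label{noone}
The number $1$ is not an eigenvalue of $T$ on $H_1(\bar C_t,\Q)$.
\end{lemma}

\begin{proof}
Since $X$ is smooth and projective, the local invariant cycle theorem
\cite[Corollaire 6.2.9]{BBD} says that the specialization map
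\[ H^1(f^{-1}(\infty),\Q)\to H^1(\bar C_t,\Q)^T \]
is surjective. The fibre $f^{-1}(\infty)$ is a union of components of
$\partial X$. These are smooth rational curves, and their dual graph
has no cycles. Hence $H^1(f^{-1}(\infty),\Q)=0$.
\end{proof}

\subsection{A connected part of the boundary}
We shall need information on only a few components of $\partial X$.
Suppose that two curves $\{x=0\}$ and $\{y=0\}$ cross transversally at
a point, and that we perform any sequence of point blow-ups above it.
In the resulting dual graph over this point there is a unique path
joining the two strict transforms. Every exceptional curve $E$ on this
path defines a valuation which is monomial in $x,y$, and
$dx\wedge dy/xy$ has a simple pole along $E$. This follows by
induction: blowing up a node of the path inserts a monomial curve, and
any other blow-up leaves the path unchanged.

Let $Z\subset\partial X$ be the union of the following curves:
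\begin{itemize}
\item the strict transforms of $L_0$, $L$ and $L_\infty$, and the
exceptional curves on the paths above $L_0\cap L$ and $L_\infty\cap L$;
\item for each $\epsilon\in\{0,1\}$ with $e_\epsilon\neq0$, the
exceptional curves on the paths above the two points where the line
$\{u=\epsilon\}$ meets $L_0$ and $L_\infty$.
\end{itemize}
Then $Z$ is connected. Let $Z'$ be obtained from $Z$ by removing the
finitely many points which lie on other components of $\partial X$. No
node of $Z$ is removed, so $Z'$ is connected as well.

\begin{lemma}\label{orders}
Along every component $E$ of $Z$, the function $f$ has a pole and the
form $\Omega/f^2$ has no pole.
\end{lemma}

\begin{proof}
Let $v={\rm ord}_E$, $m=-v(f)$ and $\alpha=1+{\rm ord}_E\,\Omega$. We
have to show that $m>0$ and $\alpha+2m>0$. Put $j=|v(z)|$, so that
$v(\psi)=-2j$.

Suppose that $E$ is of the first kind. Then $v$ is monomial in $z$ and
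$u$, and $v(u)=-k$, where $j,k\geq0$ are not both zero. Lemma
\ref{trace}\,(1) gives $m=Nj+nk>0$. Writing
$\Omega=\psi u\,\frac{dz}{z}\wedge\frac{du}{u}$, we find
$\alpha=-2j-k$. As $N\geq2$ and $n\geq1$,
\[ \alpha+2m=(2N-2)j+(2n-1)k>0. \]

Suppose that $E$ is of the second kind. Then $v$ is monomial in $z$ and
$u-\epsilon$, with $j>0$ and $k=v(u-\epsilon)>0$. By Lemma
\ref{trace}\,(2), the expansion of $f$ in these variables contains the
monomials $z^{\pm e_\epsilon}$. Hence $m\geq|e_\epsilon|j\geq j$. Now
$\alpha=-2j+k$, and so $\alpha+2m\geq k>0$.
\end{proof}

We regard multivalued functions on $\{|t|>R\}$ as functions of
$\log t$. Such a function will be called \emph{small} if it is $o(|t|)$
as $|t|\to\infty$, uniformly when $\arg t$ stays in any bounded
interval.

By a \emph{branch} we mean a family of points $P(t)\in C_t$, defined
for large $|t|$ by convergent Puiseux series in $1/t$, which tends to a
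point of $Z'$ that is not a node. The monodromy acts on branches by
$(TP)(t)=P(e^{2\pi i}t)$. For two branches, write $P\sim Q$ if for
large $|t|$ there is a continuous family of paths in $C_t$, from $P(t)$
to $Q(t)$, along which the integral of $\omega_t$ is small. This is an
equivalence relation, and it is preserved by $T$.

\begin{lemma}\label{paths}
For any two branches $P$ and $Q$, there is an integer $j$ such that
$P\sim T^jQ$.
\end{lemma}

\begin{proof}
The relation in the statement is an equivalence relation. Every point
of $Z'$ other than a node is the limit of a branch, and $Z'$ is
connected. So it suffices to treat two branches whose limits lie in a
small bidisc centred at a point of $Z'$.

By Lemma \ref{orders}, we can choose the bidisc with coordinates $x,y$
of absolute value less than one, such that
\[ 1/f=x^my^{m'},\qquad \Omega=f^2h(x,y)\,dx\wedge dy, \]
with $h$ holomorphic and bounded. Here $m>0$. If the centre is a node,
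then $m'>0$ and $\partial X$ is given by $xy=0$. Otherwise $m'=0$ and
$\partial X$ is given by $x=0$. Since $df\wedge dy=-m f\,dx\wedge dy/x$,
we have on $C_t$
\begin{equation}\label{localform}
 \omega_t=-\frac{t}{m}\,h(x,y)\,x\,dy.
\end{equation}

Let $m'=0$. After replacing $Q$ by some $T^jQ$, the points $P(t)$ and
$Q(t)$ have the same coordinate $x$, which is an $m$-th root of $1/t$.
Join them by a straight segment in $y$. By \eqref{localform}, the
integral is $O(|t|^{1-1/m})$.

Let $m'>0$. Along each of the two branches, choose continuous
logarithms $\xi$ of $x$ and $\eta$ of $y$. On each branch,
$m\xi+m'\eta+\log t$ is a constant in $2\pi i\Z$. After replacing $Q$
by some $T^jQ$, the two constants agree. The straight segment in the
coordinates $(\xi,\eta)$ then gives a path from $P(t)$ to $Q(t)$, lying
in $C_t$ and in the bidisc. On this path
\[ |xy|\leq |t|^{-1/\max(m,m')}. \]
Also $\int|d\eta|=O(\log|t|)$ when $\arg t$ is bounded. Since
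$x\,dy=xy\,d\eta$, the integral of \eqref{localform} is small.
\end{proof}

\subsection{The eigenvalue one}
Choose a polynomial $\Pi$ over $\Q$ with $\Pi(1)=1$, such that $\Pi(T)$
is the projection to the generalized eigenspace for the eigenvalue $1$,
both on ${\mathcal H}_t$ and on $H_0(C_t\cap D,\Q)$.

\begin{theorem}\label{growth}
Let $\gamma$ be a multivalued flat section of ${\mathcal H}$ over
$\{|t|>R\}$, with $\Pi(T)\gamma=\gamma$. Then there is a convergent
Puiseux series $\rho(t)$ at $t=\infty$, with coefficients in $\Qb$,
such that $I_\gamma(t)-2\pi i\,\rho(t)$ is small.
\end{theorem}

\begin{proof}
Let $V$ be the $\Q$-vector space of flat sections whose period is
small. It is stable under $T$.

The points of $C_t\cap D$ are branches. Indeed, if $e_\epsilon=0$, then
$f=2$ on the line $u=\epsilon$, and this line does not meet $C_t$. If
$e_\epsilon\neq0$, the points of $C_t$ on this line tend to the two
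points where its closure meets $\partial X$. By construction these two
points lie on $Z'$ and are not nodes.

Let $P,Q\in C_t\cap D$. By Lemma \ref{paths} there are an integer $j$
and a class $\delta\in V$ with $\partial\delta=T^jQ-P$. On
$H_0(C_t\cap D,\Q)$ the operator $T$ has finite order, so
$\Pi(T)T=\Pi(T)$ there. Hence
\[ \partial(\Pi(T)\delta)=\Pi(T)(Q-P). \]
Now $\partial\gamma$ is a rational combination of such differences
$Q-P$, and it is fixed by $\Pi(T)$. It follows that there is a class
$\delta'\in\Pi(T)V\subset V$ with $\partial\delta'=\partial\gamma$.

The class $\gamma-\delta'$ lies in the subspace $H_1(C_t,\Q)$ of
${\mathcal H}_t$, and it is killed by a power of $T-1$. By Lemma
\ref{noone}, its image in $H_1(\bar C_t,\Q)$ is zero. It is therefore a
rational combination of small loops around the points of
$\bar C_t-C_t$. Its period is $2\pi i$ times the corresponding
combination of residues of $\omega_t$.

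The generic fibre of $f$ and its differential are defined over
$\Qb(t)$. So these residues are algebraic over $\Qb(t)$, and their
Puiseux expansions at infinity have algebraic coefficients. Since the
period of $\delta'$ is small, the theorem follows.
\end{proof}

We shall use the theorem in the following form. Put
$t(\lambda)=\lambda+\lambda^{-1}$.

\begin{corollary}\label{leading}
Let $\zeta_1,\ldots,\zeta_s$ be roots of unity, let
$\beta_1,\ldots,\beta_s\in\Qb$, and let $\gamma_1,\ldots,\gamma_s$ be
multivalued flat sections of ${\mathcal H}$ over $\{|t|>R\}$. Suppose
that
\[ \Phi(\lambda)=\sum_{j=1}^s\beta_j\,I_{\gamma_j}(t(\zeta_j\lambda)) \]
is single valued for large $|\lambda|$, and has a pole at infinity.
Then the leading coefficient of $\Phi$ at infinity is transcendental.
\end{corollary}

\begin{proof}
When $\lambda$ goes once around a large circle, so does each
$t(\zeta_j\lambda)$, and each $\gamma_j$ is replaced by $T\gamma_j$. The
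function $\Phi$ does not change. As $\Pi(1)=1$, we may replace every
$\gamma_j$ by $\Pi(T)\gamma_j$. Theorem \ref{growth} then gives, along
a ray,
\[ \Phi(\lambda)=2\pi i\,\rho(\lambda)+o(|\lambda|), \]
where $\rho$ is a Puiseux series with algebraic coefficients. The
leading term of $\Phi$ has degree at least one. Its coefficient is
therefore a non-zero element of $2\pi i\,\Qb$, and $\pi$ is
transcendental.
\end{proof}

\begin{example}
The differential $\omega_t$ need not have logarithmic poles. For
$w=a^2c^{-2}$ we have $f=2+(1-u)(z^2-z^{-2})^2$, and
\[ \omega_t=\pm\frac{dz}{2z\,(z+z^{-1})^2}. \]
There are double poles at $z=\pm i$, where $A^2$ is central. Such poles
come from components of $\partial X$ outside $Z$. In the proof of
Theorem \ref{growth} they matter only through their residues.
\end{example}

\section{Recognizing primitive words}

\subsection{The density of the trace}

\begin{theorem}\label{local}
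Let $w\in F_2$ be non-filling. Suppose that $\mu_w$ agrees with the
semicircle law on a non-empty open subinterval of $(-2,2)$. Then $w$ is
primitive. If moreover $w\in H$, then $w$ is conjugate to $a$ or to
$a^{-1}$.

In particular, a non-filling word is measure preserving on $SU(2)$ if
and only if it is primitive.
\end{theorem}

\begin{proof}
Automorphisms of $F_2$ do not change $\mu_w$, so we may assume that
$w\in H$. After a conjugation, $w$ is a power of $a$ or is of the form
\eqref{normal}.

Suppose that $w=a^k$. If $k=0$, then $\mu_w$ is concentrated at $2$.
Otherwise write the trace of $w$ as $2\cos\theta$, with
$0\leq\theta\leq\pi$. By the Weyl integration formula, the density of
$\theta$ is
\[ \frac{2}{\pi}\sin^2\theta,\qquad \frac{1-\cos\theta}{\pi},\qquad
   \frac1\pi, \]
according as $|k|=1$, $|k|=2$ or $|k|\geq3$. No two of these functions
agree on an interval. Hence $|k|=1$.

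Suppose now that $w$ is of the form \eqref{normal}. On a smaller
interval, disjoint from $S$, Lemma \ref{density} gives a flat section
$\gamma$ with
\[ I_\gamma(t)=i\sqrt{4-t^2}. \]
Continue this identity along a path in $\C-S$ to the region $|t|>R$. We
obtain
\[ I_\gamma(t(\lambda))=\pm(\lambda-\lambda^{-1}). \]
The right hand side is single valued, and has a pole at infinity with
leading coefficient $\pm1$. This contradicts Corollary \ref{leading}.
\end{proof}

\subsection{Fourier coefficients}

\begin{theorem}\label{fourier}
Let $w\in F_2$ be non-filling and not primitive. Then for every integer
$M\geq1$, there are infinitely many $d\equiv1\pmod M$ such that
$c_d(w)\neq0$.
\end{theorem}

\begin{proof}
As before, we may assume that $w=a^k$ with $|k|\neq1$, or that $w$ is
of the form \eqref{normal}. If $k=0$, then $c_d(w)=d$. If $|k|\geq2$,
then $c_d(a^k)$ is the constant term of $\psi(z)\chi_d(z^k+z^{-k})$,
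which equals $1$ for all odd $d$. This disposes of the powers of $a$.

Let $w$ be of the form \eqref{normal}. By \eqref{chebyshev}, for
$0<|x|<1$ we have
\[ g(x):=\sum_{d\geq1}c_d(w)x^d=\int\frac{d\mu_w(s)}{t(x)-s}. \]
Let $0<\theta<\pi$, with $2\cos\theta\notin S$. The density $p$ is real
analytic near $2\cos\theta$. By the Plemelj formula, $g$ extends
holomorphically across the unit circle at $e^{\pm i\theta}$, and
\[ g(e^{i\theta})-g(e^{-i\theta})=2\pi i\,p(2\cos\theta). \]
Combining this with Lemma \ref{density}, we see that near every point
of the unit circle outside a finite set,
\begin{equation}\label{jump}
 g(\lambda)-g(\lambda^{-1})=I_\gamma(t(\lambda))
\end{equation}
for some local flat section $\gamma$. On the lower half of the circle
one takes the negative of the cycle of Lemma \ref{density}.

Put
\[ g_{\pm}(x)=\sum_{d\equiv\pm1\ ({\rm mod}\ M)}c_d(w)x^d
   =\frac1M\sum_{\zeta^M=1}\zeta^{\mp1}g(\zeta x). \]
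Choose $\lambda_0$ on the unit circle such that \eqref{jump} is
available near $\zeta\lambda_0$, for all $\zeta$ with $\zeta^M=1$. Then
near $\lambda_0$,
\begin{equation}\label{average}
 g_+(\lambda)-g_-(\lambda^{-1})
 =\frac1M\sum_{\zeta^M=1}\zeta^{-1}I_{\gamma_\zeta}(t(\zeta\lambda)),
\end{equation}
for suitable flat sections $\gamma_\zeta$.

Suppose that the theorem fails for $M$. Then $g_+$ is a polynomial with
rational coefficients. It has degree at least one, because $c_1(w)=1$.
The left hand side of \eqref{average} is thus holomorphic on the whole
region $|\lambda|>1$. It has a pole at infinity, with a rational
leading coefficient. Continue \eqref{average} to large $|\lambda|$,
along a path in this region which avoids the finitely many points where
some $t(\zeta\lambda)$ lies in $S$. We obtain a contradiction to
Corollary \ref{leading}.
\end{proof}

\begin{remark}\label{limit}
For a general word in two letters, the trace depends on three variables
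and its level sets are surfaces. The analogue of Lemma \ref{noone}
fails for their middle homology, since classes of algebraic curves are
fixed by the monodromy. The argument above gives no control on the
periods of these classes. This is the reason for the restriction to
non-filling words.
\end{remark}

\section{Applications to classical groups and to words in several letters}

Let $w_1,\ldots,w_s$ be words in pairwise disjoint sets of letters.
Their values are independent, and the law of each is invariant under
conjugation. Schur's lemma gives
\begin{equation}\label{convolution}
 c_d(w_1\cdots w_s)=d^{1-s}\,c_d(w_1)\cdots c_d(w_s).
\end{equation}
To show that the product is not measure preserving, we need one $d>1$
for which all the factors are non-zero. Theorem \ref{fourier} supplies
such a $d$, with the help of the following result of B\'ezivin and
Methfessel \cite{Me}; see also \cite{BGT}. Recall that a power series
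is \emph{D-finite} if it satisfies a non-trivial linear differential
equation with polynomial coefficients.

\begin{theorem}\label{zeros}
If $\sum_d a_dx^d\in\C[[x]]$ is D-finite, then $\{d\mid a_d=0\}$ is the
union of finitely many infinite arithmetic progressions and a set of
density zero.
\end{theorem}

\begin{corollary}\label{densityone}
Let $w\in F_2$ be non-filling and not primitive. Then there is an
integer $M\geq1$ such that $c_d(w)\neq0$ for all $d\equiv1\pmod M$
outside a set of density zero.
\end{corollary}

\begin{proof}
For the powers of $a$ we can take $M=2$, by the computation in the
proof of Theorem \ref{fourier}. So let $w$ be of the form
\eqref{normal}. By \eqref{chebyshev} and \eqref{weyl},
\[ \sum_{d\geq1}c_d(w)x^d
   =\frac1{2\pi i}\int_\Sigma\frac{x}{1-fx+x^2}\,\Omega . \]
This series is obtained from a rational function by taking the constant
term in $z$, which is a diagonal, and then integrating over
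$0\leq u\leq1$. It is therefore D-finite, by the closure properties
proved in \cite{Li}.

Let $M$ be a common multiple of the differences of the progressions
given by Theorem \ref{zeros}. If one of them met $1+M\Z$, it would
contain all large $d\equiv1\pmod M$. This is excluded by Theorem
\ref{fourier}.
\end{proof}

\begin{theorem}\label{products}
Let $a_1,b_1,\ldots,a_s,b_s$ be part of a basis of $F_r$. For each $j$,
let $w_j$ be a non-filling word in $\langle a_j,b_j\rangle$, and put
$w=w_1\cdots w_s$. Let $G$ be a compact group which admits a continuous
surjective homomorphism to $SO(3)$. The following are equivalent:

a) $w$ is measure preserving on $G$.

b) Some $w_j$ is primitive in $\langle a_j,b_j\rangle$.

c) $w$ is primitive in $F_r$.
\end{theorem}

\begin{proof}
Assume b). Then $w_j$ belongs to a basis of $F_r$ which contains all
the $a_k,b_k$ with $k\neq j$. Replacing $w_j$ by $w$ gives another
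basis, which proves c). We have already noted that c) implies a).

Assume a). A continuous surjective homomorphism of compact groups
preserves Haar measure, so $w$ is measure preserving on $SO(3)$. Hence
$c_d(w)=0$ for all odd $d>1$. Suppose that no $w_j$ is primitive. Let
$M$ be an even common multiple of the integers given by Corollary
\ref{densityone} for $w_1,\ldots,w_s$. By \eqref{convolution}, we have
$c_d(w)\neq0$ for all $d\equiv1\pmod M$ outside a set of density zero.
These $d$ are odd, and we have a contradiction.
\end{proof}

The groups $Sp(1)=SU(2)$, $U(2)$ and $O(3)$ all map onto $SO(3)$. We
thus obtain the following answer to Question \ref{question} for these
words.

\begin{corollary}
Let $w$ be the image, under an automorphism of $F_r$, of a word as in
Theorem \ref{products}. If $w$ is measure preserving on any one of
$SU(2)$, $U(2)$ and $O(3)$, then $w$ is primitive. In particular this
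holds if $w$ is measure preserving on all unitary groups, or on all
orthogonal groups, or on all compact symplectic groups.
\end{corollary}

\begin{thebibliography}{BBD}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BGT]{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The
dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx.
Comment. Math. \textbf{53} (2015), 313--328.

\bibitem[Di]{Di} A. Dimca, \emph{Monodromy at infinity for polynomials
in two variables}, J. Algebraic Geom. \textbf{7} (1998), 771--779.

\bibitem[DK]{DK} J. J. Duistermaat and W. van der Kallen,
\emph{Constant terms in powers of a Laurent polynomial}, Indag. Math.
\textbf{9} (1998), 221--231.

\bibitem[EPS]{EPS} D. Ernst-West, D. Puder and M. Seidel, \emph{Word
measures on $GL_N(q)$ and free group algebras}, Algebra Number Theory
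\textbf{18} (2024), no.~11.

\bibitem[Li]{Li} L. Lipshitz, \emph{D-finite power series}, J. Algebra
\textbf{122} (1989), 353--373.

\bibitem[MP]{MP} M. Magee and D. Puder, \emph{Matrix group integrals,
surfaces, and mapping class groups I: $U(n)$}, Invent. Math.
\textbf{218} (2019), 341--411.

\bibitem[Me]{Me} C. Methfessel, \emph{On the zeros of recurrence
sequences with non-constant coefficients}, Arch. Math. \textbf{74}
(2000), 201--206.

\bibitem[PM]{PM} F. Pakovich and M. Muzychuk, \emph{Solution of the
polynomial moment problem}, Proc. London Math. Soc. \textbf{99} (2009),
633--657.

\bibitem[P]{P} D. Puder, \emph{Primitive words, free factors and
measure preservation}, Israel J. Math. \textbf{201} (2014), 25--73.

\bibitem[PP]{PP} D. Puder and O. Parzanchevski, \emph{Measure
preserving words are primitive}, J. Amer. Math. Soc. \textbf{28}
(2015), 63--97.

\bibitem[PS]{PS} D. Puder and Y. Shomroni, \emph{Stable invariants of
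words from random matrices}, with an appendix with D. Ernst-West and
M. Seidel, arXiv:2311.17733.

\end{thebibliography}

\end{document}
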